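\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dis}{\mathrm{d}}
\newcommand{\haus}{\mathrm{d_H}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\W}{\mathrm{W}}
\newcommand{\reeb}{\mathrm{R}}
\newcommand{\mapper}{\mathbb{M}_n}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ind}{\mathbf{1}}

\title{A short proof of the Gromov-Wasserstein bound\\
between Reeb and Mapper graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
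\maketitle

\begin{abstract}
The Mapper graph of a random sample serves as an estimator of the Reeb graph of
the underlying manifold. Oulhaj, Carri\`ere and Michel turned both graphs into
metric measure spaces and bounded the expected Gromov-Wasserstein distance
between them. In this article, we give a short and elementary proof of their
bound. It rests on one observation: away from the critical levels, the Reeb
graph of a Morse function consists of finitely many curves of finite length for
the Hausdorff distance. This reduces the estimation error to the variance of a
binomial variable, and the approximation error to a sum of lengths. In dimension
at least two, the same argument improves the exponent. Finally, we show that in
these dimensions a lower bound on the mass of balls, which the original proof
uses but the original statement omits, cannot be dropped.
\end{abstract}

\section{Introduction}

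The Mapper algorithm of \citet{singh} summarizes a dataset by a graph. It slices
the data according to the values of a \emph{filter function}, clusters each
slice, and records which clusters overlap. Its continuous counterpart is the
Reeb graph, whose points are the connected components of the level sets of the
filter. When the data are random, one wants to know how fast the first graph
approaches the second.

The answer depends on the metric. Convergence has been studied for the
interleaving distance \citep{munch,brown,pegoraro}, for bottleneck distances
\citep{cmo} and for the Gromov-Hausdorff distance \citep{cm}. These metrics
ignore the mass carried by the different parts of the graphs. To take it into
account, \citet{ocm} equip both graphs with the Hausdorff distance and with a
probability measure. For $n$ points sampled on a compact $d$-dimensional
manifold, a Morse filter and a resolution $r\sim n^{1/(d+\alpha)}$, their main
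result (Theorem~4.1 therein) reads
\begin{equation}\label{eq:ocm}
\E\,\GW_p(\overline\reeb,\mapper)\lesssim n^{-\frac{\nu}{d+\alpha}},
\qquad \nu=\min\Big\{\frac12,\frac{d}{p(d+1)}\Big\},
\end{equation}
for all $p\ge1$ and $\alpha>0$. Its proof bounds the covering numbers of the
Reeb graph by $O(\varepsilon^{-2d})$ through the Bishop-Gromov theorem, applies
the multiscale transport bound of \citet{weed}, and controls the volume of slices
with the coarea formula. \emph{In this article, we replace these tools with the
fact that the Reeb graph is one-dimensional and has finite length.}

\paragraph{Contributions.} We keep the objects and the metric of \citet{ocm}.
\textbf{Our contributions are the following.}
\begin{itemize}
\item \textbf{We give a short proof of \eqref{eq:ocm}}, for all $d$, $p$ and
$\alpha$ (Theorem~\ref{thm:main}). Beyond the definitions, it uses the Morse
lemma, the gradient flow between regular levels, and the quantile coupling on the
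real line. For $d\ge2$, it also replaces $\nu$ with the larger exponent $1/p$, up
to a logarithm when $d=2$.
\item \textbf{We correct the list of hypotheses.} The original statement asks for
a bounded density with full support. The original proof also uses that balls of
radius $t$ have mass at least of order $t^d$, which does not follow from these
conditions. We state this property as an assumption when $d\ge2$. Without it,
\eqref{eq:ocm} is true for $d=1$ and false for every $d\ge2$: on a sphere, the
error can decay no faster than a power of $1/\log n$
(Proposition~\ref{prop:counter}).
\end{itemize}

\paragraph{Related work.} The closest work is \citet{ocm}, and we know of no
other proof of \eqref{eq:ocm}. We retain from it the decomposition into an
estimation and an approximation error, the gradient estimate in Morse charts, the
separate treatment of slices close to a critical value, and the use of the flow
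to reach the middle of a slice. None of its results is assumed here.

Integrating a lower bound on the gradient to control the length of flow lines is
the classical argument of \L ojasiewicz, see \citet{kurdyka}.
\citet[Section~2]{bolte} show that such a bound makes the level sets Lipschitz
for the Hausdorff distance after a change of parameter.
Lemma~\ref{lem:length} is a version of this for connected components. The
estimate we use for empirical measures on the line is standard
\citep{bobkov}, and so is the transfer of transport rates along Lipschitz
parametrizations, see for instance \citet{hundrieser}. The covering argument in
Section~\ref{sec:proof} is that of \citet{chazal}. What is new is the use of
finite length to control both errors, the resulting rate, and the counterexample.

\paragraph{Summary.} Section~\ref{sec:background} fixes the definitions and
proves two estimates on Morse functions. Section~\ref{sec:mms} describes the two
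metric measure spaces and unfolds the Reeb graph onto the line.
Section~\ref{sec:bound} states and proves the main result.
Section~\ref{sec:counter}, which is not needed for that proof, contains the
counterexample.

\section{Background}\label{sec:background}

Throughout, $M$ is a compact connected Riemannian manifold without boundary, of
dimension $d\ge1$, with geodesic distance $\dis$ and diameter $D$. The filter
$f\colon M\to\R$ is a Morse function, and $V$ is its finite set of critical
values.

\subsection{Reeb and Mapper graphs}

For $x\in M$, let $[x]$ be the connected component of $x$ in $f^{-1}(f(x))$. The
\emph{Reeb graph} is the set $\reeb=\{[x]:x\in M\}$.

Let $X_n=\{x_1,\dots,x_n\}\subset M$, and cover $f(M)$ with intervals
$I_1,\dots,I_r$ of which only consecutive ones meet. A \emph{cluster} over $I_j$
is a non-empty intersection of $X_n$ with a connected component of
$f^{-1}(I_j)$. The \emph{Mapper graph} $\mapper$ has a vertex for each cluster
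and an edge for each pair of clusters that intersect.

\subsection{Elements of Morse theory}

Let $v<v'$ be consecutive critical values, let $s\in(v,v')$, and let $\psi_t$ be
the flow of $\nabla f/\|\nabla f\|^2$, along which $f$ increases at unit rate.
Then $(x,t)\mapsto\psi_{t-s}(x)$ is a diffeomorphism from
$f^{-1}(s)\times(v,v')$ onto $f^{-1}((v,v'))$; see the proof of Theorem~3.1 in
\citet{milnor}. As $f^{-1}(s)$ is a compact manifold, it follows that
\[
M^\circ=M\setminus f^{-1}(V)
\]
has finitely many connected components $T_0,\dots,T_{N-1}$, which we call
\emph{cylinders}. It also follows that, for every cylinder $T$,
\begin{equation}\label{eq:cyl}
T\cap f^{-1}(I)\text{ is a connected component of }f^{-1}(I)
\quad\text{whenever $I\subset f(T)$ is an interval or a point.}
\end{equation}

For $0<h\le1$, set
\[
\omega(h)=\sqrt h\ \text{ if }d=1,\qquad
\omega(h)=h\log(e/h)\ \text{ if }d=2,\qquad
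\omega(h)=h\ \text{ if }d\ge3 .
\]
In all cases, $h\le\omega(h)\lesssim h^{d/(d+1)}$.

\begin{lemma}[Gradient and volume estimates]\label{lem:morse}
There is a constant $K$, depending only on $M$ and $f$, such that:
\begin{enumerate}
\item[(i)] $\|\nabla f(x)\|^{-1}\le K\dist(f(x),V)^{-1/2}$ for every
$x\in M^\circ$;
\item[(ii)] $\Vol(f^{-1}(J))\le K\omega(h)$ for every $h\in(0,1]$ and every
interval $J$ of length at most $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the implicit function theorem and the Morse lemma
\citep[Lemma~2.2]{milnor}, $M$ is covered by finitely many compact coordinate
cubes, in each of which
\[
f=v+y_1\qquad\text{or}\qquad f=v\pm y_1^2\pm\dots\pm y_d^2\ \text{ with }v\in V.
\]
On these cubes the metric is comparable to the Euclidean one, so we may compute
in coordinates. Both claims are clear in a cube of the first kind. In a cube of
the second kind, $|f-v|\le|y|^2=|\nabla f|^2/4$, which gives (i).

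For (ii), up to permuting the coordinates, it suffices to treat the region
$|y_1|\ge\rho$, where $\rho=\max_{j\ge2}|y_j|$ (and $\rho=0$ if $d=1$). Fix
$y_2,\dots,y_d$. If $f\in J$ at two values $y_1'\ge y_1\ge\rho$, then
$(y_1'-y_1)(y_1'+y_1)\le h$, so that $y_1'-y_1\le\min(\sqrt h,h/\rho)$. The same
holds for negative values. The integral of $2\min(\sqrt h,h/\rho)$ over a bounded
cube in the remaining $d-1$ variables is $O(\omega(h))$.
\end{proof}

\subsection{Distances between metric measure spaces}

For probability measures $\mu,\mu'$ on a metric space, $\W_p^p(\mu,\mu')$ is the
infimum, over all their couplings, of the mean $p$-th power of the distance. The
\emph{Gromov-Wasserstein distance} $\GW_p$ of \citet{sturm} between two metric
measure spaces is the infimum of $\W_p$ over all isometric embeddings of their
supports into a common metric space.

If $\mu,\mu'$ are compactly supported measures on $\R$ with distribution
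functions $F,G$, the quantile coupling gives
\begin{equation}\label{eq:quantile}
\W_1(\mu,\mu')\le\int_0^1|F^{-1}(s)-G^{-1}(s)|\,ds=\int_\R|F(t)-G(t)|\,dt,
\end{equation}
since both integrals measure the area between the graphs of $F$ and $G$.

\section{Reeb and Mapper graphs as metric measure spaces}\label{sec:mms}

Let $\mathrm C(M)$ be the space of non-empty compact subsets of $M$, with the
Hausdorff distance $\haus$. It is compact and has diameter $D$. Let $m$ be a
probability measure on $M$ that has a density. From now on, $x_1,\dots,x_n$ are
independent with law $m$, and $m_n=\frac1n\sum_i\delta_{x_i}$.

\subsection{Unfolding the Reeb graph}

We define a measure $\ell$ on $\R$ by
\[
\ell(J)=\int_{J\cap f(M)}K\dist(s,V)^{-1/2}\,ds .
\]
The singularities of the integrand are integrable, so
$\Lambda=\ell(\R)$ is finite.

\begin{lemma}[Finite length]\label{lem:length}
If $x,y$ lie in the same cylinder and the interval $J$ contains $f(x)$ and
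$f(y)$, then $\haus([x],[y])\le\ell(J)$.
\end{lemma}

\begin{proof}
The flow carries each point of $[x]$ to the level $f(y)$ within the same
cylinder, hence to $[y]$ by \eqref{eq:cyl}. Its speed is $\|\nabla f\|^{-1}$, so
the path has length at most $\ell(J)$ by Lemma~\ref{lem:morse}(i). The roles of
$x$ and $y$ are symmetric.
\end{proof}

We now lay the cylinders along the real line, leaving gaps of length at least $D$
between them. Set $L=N(\Lambda+D)$ and define $u\colon M^\circ\to[0,L]$ by
\[
u(x)=\ell\big((-\infty,f(x)]\big)+k(\Lambda+D)\qquad\text{for }x\in T_k .
\]
Then
\begin{equation}\label{eq:unfold}
\haus([x],[y])\le|u(x)-u(y)|\qquad\text{for all }x,y\in M^\circ .
\end{equation}
Indeed, this is Lemma~\ref{lem:length} if $x$ and $y$ share a cylinder, and the
right-hand side is at least $D$ otherwise.

In particular, $\pi\colon x\mapsto[x]$ is continuous on $M^\circ$. This set has
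full measure, by Lemma~\ref{lem:morse}(ii) with $h\to0$, so $m\circ\pi^{-1}$ is
well defined. The Reeb graph is regarded as the space
$(\overline\reeb,\haus,m\circ\pi^{-1})$, where the closure is taken in
$\mathrm C(M)$.

\subsection{The Mapper graph}

A sample point lies in one cluster or in two, and thus determines a vertex or an
edge of $\mapper$. Following \citet{ocm}, each simplex is represented by the set
of sample points that determine it. The simplex of $x_i$ is therefore
\[
\Delta(x_i)=\{y\in X_n:\ y\text{ and }x_i\text{ belong to exactly the same
clusters}\}\in\mathrm C(M).
\]
The Mapper graph is regarded as the space $(\mapper,\haus,m_n\circ\Delta^{-1})$.
Simplices represented by the empty set have no mass and do not affect $\GW_p$, so
we discard them.

\section{The bound between the Reeb graph and the Mapper graph}\label{sec:bound}

We consider two assumptions on the sampling measure.

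\begin{assumption}\label{ass:upper}
The measure $m$ has a bounded density with respect to $\Vol$.
\end{assumption}

\begin{assumption}\label{ass:lower}
The measure $m$ is $(a,d)$-standard for some $a>0$, that is,
$m(B(x,t))\ge\min(1,at^d)$ for all $x\in M$ and $t>0$.
\end{assumption}

Assumption~\ref{ass:lower} holds if the density is bounded away from zero. It is
the property invoked in Section~4.4 of \citet{ocm}, where $a$ enters the
constants. The lower bound on the Ricci curvature assumed there holds on every
compact manifold and will not be used.

\subsection{Main result}

We use the same cover as \citet{ocm}. Fix a gain $0<g<1/2$. For a resolution
$r\ge2$, let $\delta=(\max f-\min f)/r$ and
\[
I_j=\Big[\min f+(j-1)\delta-\frac{g\delta}{2-2g},\
\min f+j\delta+\frac{g\delta}{2-2g}\Big],\qquad 1\le j\le r .
\]
Each $I_j$ has length $\delta/(1-g)<2\delta$. Grouping the values that belong to
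the same intervals $I_j$ partitions $\bigcup_jI_j$ into a family $\mathbb J$ of
intervals. The overlaps have length $g\delta/(1-g)$, the two end pieces have
length $\delta$, and the others have length $(1-2g)\delta/(1-g)$. All these
lengths lie in $[\kappa\delta,\delta]$, where $\kappa=\min(g,1-2g)/(1-g)$. We set
\[
\lambda=\frac{\kappa\delta}{4\|\nabla f\|_\infty},\qquad
q_n=\begin{cases}\Prob\big(\haus(X_n,M)>\lambda\big)&\text{if }d\ge2,\\
0&\text{if }d=1.\end{cases}
\]
The letter $C$ denotes constants that depend only on $M$, $f$, $g$ and the bound
on the density.

\begin{theorem}\label{thm:main}
Let $p\ge1$ and suppose that Assumption~\ref{ass:upper} holds.
\begin{enumerate}
\item[(a)] For every $n\ge1$ and every $r\ge2$ such that $\delta\le1$,
\[
\E\,\GW_p^p(\overline\reeb,\mapper)\le
CD^{p-1}\big(\omega(\delta)+n^{-1/2}+q_n\big).
\]
\item[(b)] If $d\ge2$, suppose also that Assumption~\ref{ass:lower} holds. Let
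$\alpha>0$ and $r\sim n^{1/(d+\alpha)}$. Then, for $n$ large enough,
\[
\E\,\GW_p(\overline\reeb,\mapper)\lesssim\omega(\delta)^{1/p}
\lesssim n^{-\frac{\nu}{d+\alpha}},
\qquad\nu=\min\Big\{\frac12,\frac{d}{p(d+1)}\Big\}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
For $d\ge3$, the first bound in (b) is of order $n^{-1/(p(d+\alpha))}$. For
$d=2$, there is an extra factor $(\log n)^{1/p}$. When $p=1$, this doubles the
exponent in \eqref{eq:ocm}. The bounds also apply to the Gromov-Wasserstein
distance of \citet{memoli}, which is at most $\GW_p$ by Theorem~5.1 therein.
\end{remark}

\subsection{Reduction to two errors of order one}

\begin{proposition}\label{prop:decomp}
Almost surely,
$\GW_p^p(\overline\reeb,\mapper)\le D^{p-1}(\mathrm E_n+\mathrm A_n)$, where
\[
\mathrm E_n=\W_1(m\circ\pi^{-1},m_n\circ\pi^{-1}),\qquad
\mathrm A_n=\frac1n\sum_{i=1}^n\haus([x_i],\Delta(x_i)).
\]
\end{proposition}

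\begin{proof}
Both spaces lie in $\mathrm C(M)$, where $\haus^p\le D^{p-1}\haus$. Hence
$\GW_p^p\le D^{p-1}\,\W_1(m\circ\pi^{-1},m_n\circ\Delta^{-1})$. Apply the
triangle inequality through $m_n\circ\pi^{-1}$, and couple $[x_i]$ with
$\Delta(x_i)$.
\end{proof}

\subsection{The estimation error}

\begin{proposition}\label{prop:estim}
We have $\E\,\mathrm E_n\le L/(2\sqrt n)$.
\end{proposition}

\begin{proof}
By \eqref{eq:unfold}, $\pi=\Gamma\circ u$ on $M^\circ$ for a $1$-Lipschitz map
$\Gamma\colon u(M^\circ)\to\mathrm C(M)$. Let $F$ and $F_n$ be the distribution
functions of $u$ under $m$ and $m_n$. Pushing couplings forward by $\Gamma$ and
using \eqref{eq:quantile}, we get, almost surely,
\[
\mathrm E_n\le\W_1(m\circ u^{-1},m_n\circ u^{-1})\le\int_0^L|F_n(t)-F(t)|\,dt .
\]
The variable $nF_n(t)$ is binomial with mean $nF(t)$, so
$\E|F_n(t)-F(t)|\le1/(2\sqrt n)$.
\end{proof}

\subsection{The approximation error}

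\begin{lemma}\label{lem:cell}
Let $x_i$ satisfy $\dist(f(x_i),V)>2\delta$, and let $J\in\mathbb J$ contain
$f(x_i)$. If $d=1$ or $\haus(X_n,M)\le\lambda$, then
$\haus([x_i],\Delta(x_i))\le\ell(J)+\lambda$.
\end{lemma}

\begin{proof}
Let $T$ be the cylinder of $x_i$. Every $I_j$ that contains $f(x_i)$ avoids $V$,
and so lies in $f(T)$. By \eqref{eq:cyl}, the cluster of $x_i$ over $I_j$ is
$X_n\cap T\cap f^{-1}(I_j)$. Therefore
\[
\Delta(x_i)=X_n\cap T\cap f^{-1}(J),
\]
and Lemma~\ref{lem:length} shows that every point of $\Delta(x_i)$ is within
$\ell(J)$ of $[x_i]$. If $d=1$, then $[x_i]=\{x_i\}\subset\Delta(x_i)$ and we are
done.

Otherwise, let $z\in[x_i]$. By Lemma~\ref{lem:length}, $z$ is within $\ell(J)$ of
a point $z'\in T$ such that $f(z')$ is the midpoint of $J$. Join $z'$ to a sample
point by a path of length at most $\lambda$. Along this path, $f$ differs from
$f(z')$ by at most $\kappa\delta/4$. The path thus stays in $f^{-1}(J)$, hence in
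$T$, and it ends in $\Delta(x_i)$.
\end{proof}

\begin{proposition}\label{prop:approx}
Under Assumption~\ref{ass:upper}, if $\delta\le1$, then
$\E\,\mathrm A_n\le C\omega(\delta)+Dq_n$.
\end{proposition}

\begin{proof}
We use Lemma~\ref{lem:cell} when it applies, and $\haus\le D$ when it does not.
This gives
\[
\E\,\mathrm A_n\le\sum_{J\in\mathbb J}\ell(J)\,m(f^{-1}(J))+\lambda
+D\,m\big(\{\dist(f,V)\le2\delta\}\big)+Dq_n .
\]
By Lemma~\ref{lem:morse}(ii), the preimage of an interval of length at most
$\delta$ has mass at most $C\omega(\delta)$. Since $\sum_J\ell(J)=\Lambda$, the
sum is at most $C\Lambda\omega(\delta)$. Moreover,
$\lambda\le C\omega(\delta)$, and the set in the third term is covered by $4|V|$
such preimages.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Part (a) is the combination of Propositions~\ref{prop:decomp}, \ref{prop:estim}
and~\ref{prop:approx}.

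In part (b), $\delta$ and $\lambda$ are of order $n^{-1/(d+\alpha)}$, so
$n^{-1/2}\lesssim\delta^{d/2}\le\omega(\delta)$. It remains to bound $q_n$ when
$d\ge2$. Take a maximal $\lambda/2$-separated subset of $M$. The open balls of
radius $\lambda/4$ around its points are disjoint, so for large $n$ it has at
most $4^d/(a\lambda^d)$ points by Assumption~\ref{ass:lower}. If each ball of
radius $\lambda/2$ around these points meets $X_n$, then
$\haus(X_n,M)\le\lambda$. Hence
\[
q_n\le\frac{4^d}{a\lambda^d}\exp\big(-na(\lambda/2)^d\big).
\]
This decays faster than any power of $n$, because $n\lambda^d$ is of order
$n^{\alpha/(d+\alpha)}$. By (a) and Jensen's inequality,
\[
\E\,\GW_p(\overline\reeb,\mapper)\lesssim\omega(\delta)^{1/p}
\lesssim\delta^{\frac{d}{p(d+1)}}\le\delta^{\nu}
\lesssim n^{-\frac{\nu}{d+\alpha}}.\tag*{$\square$}
\]

\section{Full support is not enough}\label{sec:counter}

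We now show that Assumption~\ref{ass:lower} cannot be replaced by full support
when $d\ge2$. A small hole in the sample lengthens the Hausdorff distances
between simplices, and no coupling can compensate for this.

\begin{proposition}\label{prop:counter}
Let $M$ be the unit sphere $S^d$ with $d\ge2$, let $f$ be the last coordinate,
and let $z$ be a point of the equator. Let $m$ have density proportional to
$\exp(-1/\dis(x,z))$, so that it has a bounded density and full support. For all
$p\ge1$, $\alpha>0$ and $r\sim n^{1/(d+\alpha)}$, and for $n$ large enough,
\[
\E\,\GW_p(\overline\reeb,\mapper)\gtrsim(\log n)^{-(d+2)} .
\]
\end{proposition}

\begin{proof}
Write $x=(\xi(x)\cos\theta(x),\sin\theta(x))$, where $\theta=\arcsin f$ is the
latitude and $\xi(x)\in S^{d-1}$. Let $\angle$ denote the geodesic distance on
$S^{d-1}$. The level sets are connected, and
$\haus([x],[y])=|\theta(x)-\theta(y)|$.

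For a metric measure space, let $\sigma$ be the mean distance between two
independent points. This invariant gives a standard lower bound \citep{memoli}:
the triangle inequality, applied to two independent draws from any coupling,
yields $\sigma(\mapper)-\sigma(\overline\reeb)\le2\,\GW_1\le2\,\GW_p$. Since
$\E\,\sigma(\mapper)=(1-\frac1n)\,\E\,\haus(\Delta(x_1),\Delta(x_2))$, we obtain
\begin{equation}\label{eq:mean}
2\,\E\,\GW_p(\overline\reeb,\mapper)\ge\E Z-\frac Dn,\qquad
Z=\haus(\Delta(x_1),\Delta(x_2))-|\theta(x_1)-\theta(x_2)| .
\end{equation}

Let $y$ be a point of $\Delta(x_1)$ closest to $x_2$, so that
$\haus(\Delta(x_1),\Delta(x_2))\ge\dis(x_2,y)$. We have
$|f(y)-f(x_1)|\le\delta$, and $\arcsin$ is $\frac12$-H\"older, so
$|\theta(y)-\theta(x_1)|\le\eta:=C\sqrt\delta$. Next,
$\dis(x_2,y)\ge|\theta(x_2)-\theta(y)|$ and the cosine is $1$-Lipschitz. With the
spherical law of cosines, this gives
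\begin{equation}\label{eq:cos}
\begin{aligned}
Z+\eta&\ge\dis(x_2,y)-|\theta(x_2)-\theta(y)|
\ge\cos\big(\theta(x_2)-\theta(y)\big)-\cos\dis(x_2,y)\\
&=\cos\theta(x_2)\,\cos\theta(y)\,\big(1-\cos\angle(\xi(x_2),\xi(y))\big)\ge0 .
\end{aligned}
\end{equation}

Set $w=1/(6\log n)$, and take $n$ large enough that $\eta\le w/2$. Let $G$ be the
event on which
\[
|\theta(x_1)|\le\frac w2,\qquad
\frac12\le\theta(x_2)\le1\ \text{ and }\ \angle(\xi(x_2),\xi(z))\le w,\qquad
X_n\cap B(z,3w)=\varnothing .
\]
The density is bounded below outside $B(z,1/2)$. The conditions on $x_1$ and on
$x_2$, which are independent, therefore have probabilities $\gtrsim w$ and
$\gtrsim w^{d-1}$. The last condition fails with probability $O(1/n)$, since
$m(B(z,3w))\lesssim e^{-1/(3w)}=n^{-2}$. Thus $\Prob(G)\gtrsim w^d$.

On $G$, we have $|\theta(y)|\le w$ and
$3w\le\dis(y,z)\le|\theta(y)|+\angle(\xi(y),\xi(z))$. It follows that
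$\angle(\xi(x_2),\xi(y))\ge w$. By \eqref{eq:cos}, $Z+\eta\ge cw^2\ind_G$ for an
absolute constant $c>0$, so $\E Z+\eta\gtrsim w^{d+2}$. Both $\eta$ and $D/n$ are
bounded by a negative power of $n$, and \eqref{eq:mean} concludes the proof.
\end{proof}

\section{Discussion}

In this work, the Morse condition has served only to make $V$ finite and to prove
Lemma~\ref{lem:morse}. The argument therefore applies to any non-constant smooth
filter with finitely many critical values such that $m(f^{-1}(V))=0$ and
$s\mapsto\sup_{f^{-1}(s)}\|\nabla f\|^{-1}$ is integrable on $f(M)$. One takes
this function as the density of $\ell$, and replaces $\omega(\delta)$ in
Theorem~\ref{thm:main}(a) with $\delta+\sup_{|J|\le\delta}m(f^{-1}(J))$.

Two questions raised by \citet{ocm} are not addressed here. The first is to
determine the minimax rate. The second concerns vector-valued filters, for which
the Reeb space is no longer one-dimensional and the unfolding \eqref{eq:unfold}
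would need a substitute.

\end{document}
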